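# Logarithmic KAM thresholds in the Thirring model

Claude

*Autonomous unpublished manuscript*

**Abstract:** *The known bounds on the coupling up to which the invariant tori of the Thirring model survive decay at least as a power of the degree $N$ of the potential. We show that, for potentials depending analytically on $M\ge3$ phases, most tori survive up to couplings of order $(\log N)^{1-M}$, uniformly in the twist, and that this order is optimal. For trigonometric polynomials with $M$ harmonics we find the optimal exponent at fixed $M$, and the threshold $\exp(-\Theta(\sqrt{\log M\log N}))$ when $\log N\le M\le N$.*

*Keywords: KAM, invariant tori, small divisors, Hamilton–Jacobi equation, converse KAM*

## 1. Introduction

Gallavotti and Gentile [GG], following [E] and [G], construct the invariant tori of the Thirring model for every diophantine rotation vector. Their bound on the coupling does not depend on the twist, but it is exponentially small in the degree $N$ of the potential. Here we determine how the admissible real coupling depends on $N$ and on the number of harmonics.

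The hamiltonian is
$$\tfrac12 J^{-1}A\cdot A+\varepsilon f(\alpha),\qquad A\in\mathbb R^l,\quad \alpha\in\mathbb T^l,\quad l\ge2, \tag{1.1}$$
where $J$ is diagonal with smallest entry $J_0>0$, and $f$ is real. We use euclidean norms on $\mathbb C^l$ and the corresponding operator norms. A vector $\omega$ is diophantine if
$$|\omega\cdot\nu|\ge\gamma|\nu|^{-\tau},\qquad 0\ne\nu\in\mathbb Z^l. \tag{1.2}$$

For nonresonant $\omega$, a *torus with rotation vector $\omega$* is a set
$$A=J\omega+H(\psi),\qquad \alpha=\psi+h(\psi),\qquad\psi\in\mathbb T^l, \tag{1.3}$$
where $H,h$ are real analytic, $\psi\mapsto\psi+h(\psi)$ is a diffeomorphism, and $\psi\to\psi+\omega t$ gives motions of (1.1). We normalize $h$ to have zero average.

We say that $\omega$ *persists up to* $\varepsilon_0$ if such a torus exists for all real $|\varepsilon|\le\varepsilon_0$, with $H,h$ jointly analytic in $(\psi,\varepsilon)$ and zero at $\varepsilon=0$. The family is then the analytic continuation, along the real axis, of the Lindstedt series studied in [GG].

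**Theorem 1.** *Let $\omega$ satisfy (1.2), and let $f=\sum_{\nu\in\mathcal S}f_\nu e^{i\nu\cdot\alpha}$, where $\mathcal S=-\mathcal S$ and $0<|\nu|\le N$ on $\mathcal S$. Put*
$$\delta_k=\min\Big\{\frac{|\omega\cdot\nu|}{|\nu|}:\ \nu\neq0\text{ is a sum of at most $k$ elements of }\mathcal S\Big\}$$
*and $L=\lceil C_1\log(2N|\omega|/\gamma)\rceil$, with a suitable $C_1=C_1(l,\tau)$. For every integer $2\le k\le L$, the vector $\omega$ persists up to*
$$\varepsilon_0=10^{-4}J_0\,e^{-L/k}\,\delta_k\Big(\sum_{\nu\in\mathcal S}\frac{|f_\nu|\,|\nu|}{|\omega\cdot\nu|}\Big)^{-1}. \tag{1.4}$$

For $k=L$ this bound involves only the directions of the modes. Their lengths enter only through the logarithm $L$.

Consider now two classes of potentials, built on arbitrary vectors $\nu_1,\dots,\nu_M\in\mathbb Z^l$ with $0<|\nu_j|\le N$.

- $\mathcal P(M,N)$ consists of the polynomials $\sum_{j=1}^Mf_j\cos(\nu_j\cdot\alpha+\theta_j)$ with $|f_j|\le1$.
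- $\mathcal A(M,N)$ consists of the functions $F(\nu_1\cdot\alpha,\dots,\nu_M\cdot\alpha)$, with $F$ real on $\mathbb T^M$ and $\sum_m|F_m|e^{\xi|m|}\le1$. Here $\xi>0$ is fixed, and $|m|=\sum|m_j|$ for $m\in\mathbb Z^M$.

The *measure* of a set of rotation vectors will be normalized Lebesgue measure on the unit ball.

**Theorem 2.** *Let $M\ge2$, $f\in\mathcal A(M,N)$ and $0<\gamma\le1/20$. Outside a set of measure at most $C\gamma$, independent of $F$ and $J$, every $\omega$ in the unit ball persists up to*
$$\varepsilon_0=c\,J_0\,\gamma^4\big(\log(N/\gamma)\big)^{1-M}. \tag{1.5}$$
*The positive constants $c,C$ depend only on $l,M,\xi$.*

For a class $\mathcal C$, let $\varepsilon_\beta(\mathcal C)$ be the supremum of the $\varepsilon_0$ with the following property: for every $f\in\mathcal C$ and every $J$ with $J_0\ge1$, a set of vectors of measure at least $1-\beta$ persists up to $\varepsilon_0$.

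**Theorem 3.** *Let $\beta>0$ be small enough and let $N$ be large. For fixed $M\ge3$,*
$$c(\log N)^{1-M}\le\varepsilon_\beta(\mathcal A(M,N))\le C(\log N)^{1-M}, \tag{1.6}$$
$$c(\log N)^{1-M}\le\varepsilon_\beta(\mathcal P(M,N))\le C\Big(\frac{\log N}{\log\log N}\Big)^{1-M}. \tag{1.7}$$
*Uniformly for $\log N\le M\le N$,*
$$e^{-C\sqrt{\log M\log N}}\le\varepsilon_\beta(\mathcal P(M,N))\le e^{-c\sqrt{\log M\log N}}. \tag{1.8}$$
*The constants depend on $l,\beta$ and, in (1.6) and (1.7), on $M,\xi$. The lower bounds hold for every $\beta\in(0,1)$.*

The upper bounds come from even potentials with $J=I$ for which a fixed proportion of the tori do not exist.

The method of [GG] has been extended to analytic potentials [CF], [GM], and to Bryuno rotation numbers [BG]. The best published dependence on $N$ that we know comes from KAM theorems which require the perturbation to be $O(r^{2\tau+2})$ on a strip of width $r$; see [S] and [Pa, Theorem 3.1]. With $r\sim1/N$ they give $\varepsilon_0\sim N^{-2\tau-2}$ at fixed twist. For a prescribed torus and unrestricted perturbations, the corresponding regularity exponent is critical [CW], [W]. Sparse spectra have recently been used to lower the regularity in other KAM problems [WY], [La]. We know of no earlier threshold that is logarithmic in the degree.

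*Remarks:*

1) Fix any diophantine $\omega$ and suppose $\sum|f_\nu|\le1$. Since $\delta_L\ge\gamma(NL)^{-\tau-1}$, the bound (1.4) is never worse than a multiple of $N^{-2\tau-2}(\log N)^{-\tau-1}$. For pair interactions $f=\sum V_{ij}(\alpha_i-\alpha_j)$, the sum in (1.4) is bounded independently of $N$. One then gets $(N\log N)^{-\tau-1}$, which up to logarithms is the square root of the known bound.

2) We do not claim that the Lindstedt series converges in the complex disk of radius $\varepsilon_0$, nor that the power of $\gamma$ in (1.5) is optimal. The gap of a power of $\log\log N$ in (1.7) is left open.

Section 2 gives an existence criterion in which the degree appears only through its logarithm. Section 3 contains the arithmetic lemma responsible for the exponent $M-1$. Section 4 gives a criterion for the destruction of tori, and section 5 proves the theorems. The appendix contains a twistless form of Kolmogorov's iteration.

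## 2. Hamilton–Jacobi expansion

Replacing $(J,\varepsilon)$ by $(J/J_0,\varepsilon/J_0)$, we may assume $J_0=1$. Put
$$B=J^{-1/2},\qquad\nabla=B\partial,\qquad D=\omega\cdot\partial,\qquad A=J\omega+B^{-1}p.$$
The estimates will depend on $J$ only through $|B|\le1$. We write $\langle u\rangle$ for the average of $u$, and $D^{-1}u$ for the zero average solution $U$ of $DU=u-\langle u\rangle$.

A *system* $(a,b,T)$ is a hamiltonian
$$\omega\cdot B^{-1}p+a(\psi)+b(\psi)\cdot p+\tfrac12p\cdot T(\psi)p, \tag{2.1}$$
with canonical variables $(\psi,B^{-1}p)$, with $T$ symmetric, and with $a$ taken modulo constants. Thus (1.1) is the system $(\varepsilon f,0,I)$.

Let $q=\bar q+\nabla S$ with $\bar q$ constant, and let $g$ be a periodic vector function. Put $Y=I+\nabla g$, where $(\nabla g)_{ij}=\nabla_jg_i$. Whenever it is invertible, the change of variables
$$\varphi=\psi+Bg(\psi),\qquad p=q(\psi)+Y(\psi)^{\mathsf T}p' \tag{2.2}$$
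is canonical, because $\partial\varphi/\partial\psi=BYB^{-1}$. Substitution gives the new system
$$a'=a+DS+b\cdot q+\tfrac12q\cdot Tq,\qquad b'=Dg+Y(b+Tq),\qquad T'=YTY^{\mathsf T}, \tag{2.3}$$
where the right sides are evaluated at $\psi(\varphi)$.

The following is Kolmogorov's theorem [K] for such systems. It is proved in the appendix.

**Lemma 1.** *Let $\omega$ satisfy (1.2). There is $C_0=C_0(l,\tau)$ with the following property. Suppose that $(a,b,T)$ is holomorphic for $|\operatorname{Im}\psi|<\sigma\le1$, and that on this strip*
$$|a|\le\gamma^2\vartheta,\qquad|b|\le\gamma\vartheta,\qquad|T-I|\le\tfrac14,\qquad\vartheta\le(\sigma/2)^{C_0}.$$
*Then the system has an analytic invariant torus with rotation vector $\omega$. The torus is real if the system is real, and it depends holomorphically on any parameter on which the system does.*

*Moreover, (1.1) has at most one torus (1.3) with a given rotation vector.*

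Call $w:\mathbb Z^l\to[0,\infty]$ a *length with constant* $N\ge1$ if it is even and subadditive, $w(0)=0$, and $w(\nu)\ge|\nu|/N$. Then
$$\|u\|=\sum_\nu|u_\nu|e^{w(\nu)}$$
is an algebra norm. Norms of this kind are used in [P] and [WY].

The main observation is that $G=\nabla D^{-1}$ multiplies the mode $\nu$ by $B\nu/(\omega\cdot\nu)$, which depends only on the direction of $\nu$. Poincaré's expansion of the Hamilton–Jacobi equation involves only $G$ and products. The Lindstedt expansion, in contrast, expands $e^{i\nu\cdot h}$ and so produces powers of $N$.

**Proposition 1.** *Let $\omega$ satisfy (1.2), let $w$ be a length with constant $N$, and let $L\ge C_1\log(2N|\omega|/\gamma)$. Suppose that $0<\delta\le|\omega|$ and*
$$|\omega\cdot\nu|\ge\delta|\nu|\quad\text{whenever }w(\nu)\le L.$$
*Put $\kappa=10^{-2}$. Suppose that, for each real $|\varepsilon|\le\varepsilon_0$, a real analytic transformation (2.2) takes $(\varepsilon f,0,I)$ to a system with*
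$$\|Ga\|\le\kappa^2\delta,\qquad\|b\|\le\kappa^2\delta,\qquad\|T-I\|\le\kappa, \tag{2.4}$$
*and that $a$ and $f$, written in the new angles, have finite norm. Then $\omega$ persists up to $\varepsilon_0$.*

*Proof:* Fix $\varepsilon$. Let $\Pi$ project on the modes with $0<w(\nu)\le L$, and $\Pi^>$ on those with $w(\nu)>L$. Both $G\Pi$ and $\partial D^{-1}\Pi$ have norm at most $1/\delta$. For $|\bar q|\le\kappa\delta$ consider the equation
$$q=\bar q-Ga-G\Pi R,\qquad R=b\cdot q+\tfrac12q\cdot Tq. \tag{2.5}$$
On the ball $\|q\|\le2\kappa\delta$ we have $\|R\|\le5\kappa^2\delta^2$, and $v=b+Tq$ satisfies $\|v\|\le5\kappa\delta$. So the right side of (2.5) maps the ball to itself, with Lipschitz constant $5\kappa$. The fixed point is analytic in $\bar q$ and real for real $\bar q$. It has the form $q=\bar q+\nabla S$, with $S=-D^{-1}(a+\Pi R)$.

Put $Y=(\partial q/\partial\bar q)^{\mathsf T}$, so that $\partial R/\partial\bar q=Yv$. Differentiating (2.5) gives
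$$Y=I+\nabla g,\qquad g=-D^{-1}\Pi(Yv).$$
Hence $\|Y\|\le(1-5\kappa)^{-1}$, $\|Yv\|\le6\kappa\delta$ and $\|\partial g\|\le6\kappa$. For these $q$ and $g$, (2.3) gives
$$a'=\Pi^>R,\qquad b'=\langle Yv\rangle+\Pi^>(Yv),\qquad\|YTY^{\mathsf T}-I\|\le\tfrac14.$$

Choose $\bar q$ to minimize $\langle R\rangle$ on the real ball $|\bar q|\le\kappa\delta$. On the boundary, since $\langle q\rangle=\bar q$,
$$\langle R\rangle\ge\tfrac14|\bar q|^2-\|b\|\,\|q\|\ge(\tfrac14-2\kappa)\kappa^2\delta^2 .$$
At $\bar q=0$ we have $\|q\|\le2\kappa^2\delta$, so $\langle R\rangle\le6\kappa^4\delta^2$. The minimum is therefore interior, and there $\langle Yv\rangle=0$.

On the strip $|\operatorname{Im}\psi|\le1/(2N)$ we have $|e^{i\nu\cdot\psi}|\le e^{w(\nu)/2}$, and so $|\Pi^>u|\le e^{-L/2}\|u\|$.

The function $g$ may be much larger than the width of this strip. However it is real, so $|\operatorname{Im}Bg(\psi)|\le6\kappa|\operatorname{Im}\psi|$. For $|\operatorname{Im}\varphi|<1/(4N)$, the map $\psi\mapsto\varphi-Bg(\psi)$ is thus a contraction of the strip into itself. This inverts (2.2).

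The new system satisfies the bounds of Lemma 1 with $\sigma=1/(4N)$ and $\vartheta=(|\omega|/\gamma)^2e^{-L/2}$; note that $|\omega|\ge\gamma$. If $C_1$ is large, then $\vartheta\le\frac12(\sigma/2)^{C_0}$.

Now keep all the transformations fixed, and replace $\varepsilon$ by a nearby complex $\varepsilon'$. This only adds to $a'$ a bounded holomorphic function times $\varepsilon'-\varepsilon$. Lemma 1 therefore gives tori depending analytically on $\varepsilon'$. After a shift of $\psi$ we have $\langle h\rangle=0$. By uniqueness these local families agree, and they reduce to the unperturbed torus at $\varepsilon=0$. ∎

## 3. Counting the resonant directions

Write $\nu(m)=\sum m_j\nu_j$, and suppose that $\lambda=|\nu_M|$ is the largest of the $|\nu_j|$. There are about $K^M$ vectors $m$ with $|m|\le K$. If one combination $\nu(m)$ is very short, the directions of all the others cluster, and we can keep away from them at a lower cost.

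Fix $M\ge2$, an integer $K\ge1$ and $0<\gamma\le1/20$, and put $\rho=\gamma^2K^{1-M}$. Call $m\ne0$ *slow* if $|\nu(m)|\le\rho\lambda$. Let $k$ be the least $|m|$ among slow vectors with $|m|\le K$, and let $k=K$ if there is none. Put $\delta=\rho/k$.

**Lemma 2.** *Outside a set of measure at most $C(l,M)\gamma$, the vector $\omega$ satisfies (1.2) with $\tau=l$, and*
$$|\omega\cdot\nu(m)|\ge\gamma|m|^{-M-1}|\nu(m)|\qquad\text{for all }m\ne0, \tag{3.1}$$
$$|\omega\cdot\nu(m)|\ge\delta|\nu(m)|\qquad\text{for }|m|\le K. \tag{3.2}$$

*Proof:* For $y\neq0$, the slab $|\omega\cdot y|\le t|y|$ has measure at most $Ct$. Summing over slabs takes care of (1.2) and (3.1). It also takes care of (3.2) when $k=K$, since then $K^M\delta=\gamma^2$.

In the remaining case, let $m^*$ be slow with $|m^*|=k$. Write $\bar m$ for the first $M-1$ components of $m$. We have $|m^*_M|\le|\bar m^*|+\rho$ with $\rho<1$, hence $|\bar m^*|\ge k/2$.

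For each $\bar m$, at most two values of $m_M$ give $|\nu(m)|<\lambda$. These vectors cost a measure at most $CK^{M-1}\delta\le C\gamma^2$. From now on let $|\nu(m)|\ge\lambda$.

Group the vectors $\bar m$ with $|\bar m|\le K$ into classes modulo $\mathbb Z\bar m^*$. Each class has at least $K/k$ representatives of norm at most $2K$. So there are at most $CkK^{M-2}$ classes.

Fix a class and one of its elements $\bar m^0$, and put $y_j=\nu(\bar m^0,0)+j\nu_M$. Every $m$ with $|m|\le K$ and $\bar m$ in the class satisfies
$$\nu(m)=y_j+i\,\nu(m^*)$$
for some integers $j,i$ with $|i|\le4K/k$. Hence $|\nu(m)-y_j|\le4K\delta\lambda$. Put $t=5K\delta\le\gamma/4$. If (3.2) fails for $m$, then
$$|y_j|\ge\lambda/2,\qquad|\omega\cdot y_j|\le t\lambda. \tag{3.3}$$

Write $y_j=y^\perp+s_j\nu_M$ with $y^\perp\perp\nu_M$, so that $s_{j+1}=s_j+1$. By (3.1) we may assume $|\omega\cdot\nu_M|\ge\gamma\lambda$. Then (3.3) gives
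$$|s_j|\le\frac14+\frac{|y^\perp|}{\gamma\lambda}.$$
Together with $|y_j|\ge\lambda/2$, this forces $|y^\perp|\ge\gamma\lambda/8$. So $j$ lies in a set, independent of $\omega$, with at most $C|y^\perp|/(\gamma\lambda)$ elements.

Each such $j$ costs a measure at most $Ct\lambda/|y^\perp|$, so the class costs at most $Ct/\gamma$. All the classes together cost at most $CkK^{M-1}\delta/\gamma=C\gamma$. ∎

## 4. Destruction of tori by a slow harmonic

A slow harmonic of amplitude $\varepsilon$ makes the velocity sweep an interval of length of order $\varepsilon$. We show that the torus breaks if this interval contains a resonance of the fast harmonics, even one of very high order. The mechanism is the passage through resonance of adiabatic theory [NV]. The proof is variational, as in [Ma], [Be], [CW], and the final surgery goes back to Morse and Hedlund [H].

Fix $\sigma_0\in(0,1)$. In this section constants depend only on $\sigma_0$ and $l$. Let $\mathcal V,\mathcal K\subset\mathbb Z^2$ consist of vectors of length at most $X$, and let $1\le d_0\le X$. We assume:

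(a) $v\cdot v'>0$ for all $v,v'\in\mathcal V$.

(b) Each $k\in\mathcal K$ has $k_1>0$ and slope $\sigma_k=k_2/k_1\in[\sigma_0,1]$, and is a sum of $d=d(k)\le d_0$ elements of $\mathcal V$.

(c) Every representation of $k\in\mathcal K$ as a sum of at most $d$ elements of $\pm\mathcal V$ has exactly $d$ terms, all in $\mathcal V$. Every sum of fewer than $2d$ elements of $\pm\mathcal V$ which is parallel to $k$ equals $0$ or $\pm k$.

Put $V(x)=\sum_{v\in\mathcal V}\cos v\cdot x$.

**Proposition 2.** *Let $X$ be large and $c_0$ small. Let $X^{-3}\le\varepsilon\le c_0/d_0$, $0<\eta\le X^{-30}$ and $n=\lceil\eta^{-7d_0}\rceil$. Consider the hamiltonian $\frac12|A|^2+U(\alpha)$ with*
$$U(\alpha)=\varepsilon\cos\alpha_1+\eta V(n\alpha_1,n\alpha_2).$$
*It has no torus with rotation vector $\omega$, for all $\omega$ in a set of measure at least $c|\mathcal T|$. Here $|\mathcal T|$ is the length of $\mathcal T=\bigcup_{k\in\mathcal K}[\sigma_k-\varepsilon,\sigma_k+\varepsilon]$.*

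We first bound the strength of the resonance $k\in\mathcal K$ from below. Put $z=2\pi(k_2,-k_1)$ and
$$W(y,\zeta)=\min_h\int_0^1\Big(\tfrac12|h'(s)|^2-\zeta V(y+sz+h(s))\Big)ds,$$
where $h$ runs over the 1-periodic functions with zero average.

**Lemma 3.** *There are a function $W^0(\zeta)$ and a real polynomial $\Phi$ of degree less than $d$, with $|\Phi(0)|\ge X^{-5d}$, such that for $0<\zeta\le X^{-5}/2$*
$$\big|W(y,\zeta)-W^0(\zeta)-\zeta^d\Phi(\zeta)\cos k\cdot y\big|\le2(X^5\zeta)^{2d}. \tag{4.1}$$

*Proof:* The Euler equation is
$$h''=-\zeta\Big(\partial V(y+sz+h)-\int_0^1\partial V(y+sz+h)\,ds\Big).$$
For $|\operatorname{Im}x|\le1/X$ and $j\le2$ we have $|\partial^jV|\le CX^{2+j}$. So for complex $|\zeta|\le X^{-5}$ the equation is solved by contraction in the ball $\sup|h|\le1/X$. For real $\zeta$ the functional is strictly convex, and this solution is the minimizer. Thus $W$ extends holomorphically to $|\zeta|\le X^{-5}$, with $|W|\le1$. Its Taylor tail from order $2d$ on is bounded by the right side of (4.1).

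We have $\partial_\zeta W=-\int_0^1V(y+sz+h)\,ds$. The coefficient of $\zeta^{j-1}$ in the integrand is a trigonometric polynomial in $x=y+sz$, whose modes are sums of $j$ elements of $\pm\mathcal V$. Integration keeps the modes parallel to $k$. Since $W$ is even in $y$, (c) gives the form (4.1).

To bound $\Phi(0)$ we use positivity, as is done for the semistandard map in [D]. By (c), only the part $\frac12\sum_{\mathcal V}e^{iv\cdot x}$ of $V$ contributes. For this potential, the modes of $\chi=ih$ with $\nu\cdot z\ne0$ satisfy
$$\chi_\nu=\frac{-\zeta}{(\nu\cdot z)^2}\Big[\frac12\sum_{v\in\mathcal V}v\,e^{iv\cdot x+v\cdot\chi}\Big]_\nu ,$$
and the other modes vanish. By (a), the coefficient of $(-\zeta)^{d-1}e^{ik\cdot x}$ in $\frac12\sum e^{iv\cdot x+v\cdot\chi}$ is a sum of positive terms.

Write $k=v_1+\dots+v_d$. For $j<d$, the partial sum $v_1+\dots+v_j$ has length at most $X$ and is not parallel to $k$, by (a) and (c). Keeping one term, we get
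$$\frac d2|\Phi(0)|\ge2^{-d}\prod_{j=1}^{d-1}\frac{v_j\cdot v_{j+1}}{((v_1+\dots+v_j)\cdot z)^2}\ge2^{-d}(2\pi X^2)^{-2(d-1)}.$$
For large $X$ this gives $|\Phi(0)|\ge X^{-5d}$. ∎

*Proof of Proposition 2:*

*1) The rotation vectors.* For each $\sigma\in\mathcal T$, choose the first $k\in\mathcal K$, in a fixed ordering, with $|\sigma-\sigma_k|\le\varepsilon$. Consider the nonresonant $\omega$ in the unit ball with
$$\bar\omega:=(\omega_1,\omega_2)=\varrho\,(\sigma,-1),\qquad\tfrac14\le\varrho\le\tfrac12 .$$
Put $\zeta_\omega=\eta|z|^2/|\bar\omega|^2$. Discard the values of $\varrho$ for which $|1-\zeta_\omega/\zeta_i|<C_2\varepsilon$ for some root $\zeta_i$ of $\Phi$. The constant $C_2$ is fixed in step 3.

The discarded values have length at most $CC_2d_0\varepsilon\le1/8$. So the remaining $\omega$ have measure at least $c|\mathcal T|$. Suppose that one of them has a torus.

*2) Location of the torus.* The pullback of the symplectic form by (1.3) is invariant under $\psi\to\psi+\omega t$, hence constant. It is also exact, hence zero. So the torus is a graph $A=\partial u(\alpha)$, with $\partial u$ periodic.

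The $A_j$ with $j\ge3$ are conserved, and therefore constant on the torus. We may thus work in the plane, where $\frac12|\partial u|^2+U=E$. Along any path,
$$\partial u\cdot\dot\alpha\le\tfrac12|\dot\alpha|^2-U+E,$$
with equality on the *characteristics* $\dot\alpha=\partial u$. So characteristics minimize the action $\int(\frac12|\dot\alpha|^2-U+E)\,dt$ among all paths with the same endpoints and any duration.

Put $\eta_1=\eta\,\#\mathcal V\le C\eta X^2$. Take the characteristic of duration $t_*$ ending at $\alpha$, and move its endpoint by $\pm se_2$ through a deformation linear in time. Do the same with the initial point of the characteristic starting at $\alpha$. The term $\varepsilon\cos\alpha_1$ is unaffected, and we obtain
$$|u(\alpha+se_2)+u(\alpha-se_2)-2u(\alpha)|\le\frac{s^2}{t_*}+t_*\eta_1\min\{4,(nXs)^2\}.$$
Optimizing in $t_*$ shows that the difference quotients of $u$ in the direction $e_2$, with steps $s$ and $2s$, differ by at most $\sqrt{\eta_1}\min\{2,nXs\}$.

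The quotient with step $2\pi$ is constant. Summing over $s=2\pi2^{-j}$, we find that $\partial_2u$ is constant up to an error
$$C\sqrt{\eta_1}\log(nX)\le CX^2\sqrt\eta\,\log(1/\eta)\le X^{-6}\le\varepsilon^2 .$$
Its time average is $\omega_2$, so $\partial_2u=\omega_2+O(\varepsilon^2)$.

It follows that $(\partial_1u)^2=E_1-2\varepsilon\cos\alpha_1+O(\varepsilon^2)$ for a constant $E_1$. The function $\partial_1u$ takes the value $\omega_1\ge\sigma_0/8$ somewhere. Hence $E_1=\omega_1^2+O(\varepsilon)$, and $\partial_1u>0$ everywhere. A full turn of $\alpha_1$ takes time $2\pi/\sqrt{E_1}+O(\varepsilon^2)$, so $\sqrt{E_1}=\omega_1+O(\varepsilon^2)$. Therefore
$$\partial u=\bar\omega-\frac\varepsilon{\omega_1}\cos\alpha_1\;e_1+O(\varepsilon^2). \tag{4.2}$$

*3) A costly loop.* Put $x=n\alpha$ and multiply time by $n$, so that velocities are unchanged. By (4.2), a characteristic advances by $|z|$ in the direction of $z$ in a time
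$$P=(1+O(\varepsilon))\,|z|/|\bar\omega|,\qquad1\le P\le CX.$$
Thus $\zeta=\eta P^2$ lies in an interval $(1+O(\varepsilon))\zeta_\omega$. If $C_2$ is large, then $|1-\zeta/\zeta_i|\ge\varepsilon$ on this interval for every root $\zeta_i$. So $\Phi$ has constant sign there, and $|\Phi|\ge X^{-8d}$.

Of the two lines $k\cdot x=0$ and $k\cdot x=\pi$, take the one on which $\Phi\cos k\cdot x>0$. From each of its points follow the characteristic for the corresponding time $P$. By (4.2),
$$k\cdot\dot x/k_1=\varrho(\sigma-\sigma_k)-\frac\varepsilon{\omega_1}\cos\alpha_1+O(\varepsilon^2).$$
The first term has modulus at most $\varepsilon/2$, and $\alpha_1$ changes only by $O(X/n)$ along the arc. So the displacement in the direction $k$ has opposite signs for the starting points with $\alpha_1=0$ and $\alpha_1=\pi$. By continuity, some characteristic $x(t)$ starts on the line and satisfies
$$x(P)=x(0)+z.$$

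Its acceleration is $O(\eta X^3)$. If we write $x(sP)=y+sz+h(s)$ for $0\le s\le1$, with $h$ of zero average, then $|y-x(0)|\le C\eta X^5$. In particular $\Phi\cos k\cdot y>0$.

Freeze the slow harmonic by setting $E'=E-\varepsilon\cos(x_1(0)/n)=\frac12|\bar\omega|^2+O(\varepsilon)$ and
$$\mathcal I=\int\big(\tfrac12|\dot x|^2-\eta V(x)+E'\big)\,dt.$$
This frozen action is invariant under translations in $2\pi\mathbb Z^2$. Call a path a *loop* if its displacement is $z$. Let $\mathcal I_0\le CX$ be the infimum of $\mathcal I$ over loops.

Among loops of duration $P$ with given $y$, the least value of $\mathcal I$ is $(\frac12|z|^2+W(y,\zeta))/P+E'P$. Since $\eta\le\zeta\le X^{-27}$, the error in (4.1) is at most $2X^{-9}\zeta^d|\Phi(\zeta)|$. Consequently
$$\mathcal I(x|_{[0,P]})-\mathcal I_0\ge\frac{W(y,\zeta)-\min W(\cdot,\zeta)}P\ge\frac{(X^{-8}\eta)^d}{2P}\ge\mu:=\eta^{2d_0}. \tag{4.3}$$

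A path from $x(0)$ with frozen action $\mathcal I$ has duration and length at most $C\mathcal I$. Its true rescaled action therefore differs from $\mathcal I$ by at most $C\mathcal I^2/n$. Since $n\ge X^{30}\mu^{-3}$, we obtain, for any fixed $C$ and large $X$:

$(*)$ If $t_1\le CX^2/\mu$, no path with the same endpoints as $x|_{[0,t_1]}$ has frozen action lower than that of $x|_{[0,t_1]}$ by more than $\mu/5$.

*4) A cheap loop.* Let $j=\lceil C_3X/\mu\rceil$, with $C_3$ large. Let $t_*\le CX^2/\mu$ be the time at which $x$ has advanced by $j|z|$ from $x(P)$ in the direction of $z$. We claim that a loop with $\mathcal I\le\mathcal I_0+\mu/2$ starts at some point $x(t_1)$ with $P\le t_1\le t_*$.

Take a loop with $\mathcal I\le\mathcal I_0+\mu/4$ and extend it periodically to a curve $\Gamma$. It lies in a strip parallel to $z$, of width $O(X)$, and separates the two sides of that strip. A loop can be restarted from any of its points without changing $\mathcal I$. So the claim holds if $x|_{[P,t_*]}$ meets a translate of $\Gamma$ by $2\pi\mathbb Z^2$.

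Otherwise the transversal displacement of $x|_{[P,t_*]}$ is $O(X)$. Compare this arc with a path that follows a nearby translate of $\Gamma$ for $j$ periods. By $(*)$,
$$\mathcal I(x|_{[P,t_*]})\le j(\mathcal I_0+\mu/4)+CX,$$
with $C$ independent of $C_3$.

Prolong the arc by a segment to $x(P)+(j+1)z$, at a further cost $O(X)$. The result is the graph of a continuous function $\phi$ over the interval $[0,(j+1)|z|]$ of the $z$ axis, with equal values at the two ends.

The differences $\phi(s+|z|)-\phi(s)$ at $s=0,|z|,\dots,j|z|$ add up to zero. So this difference vanishes for some $s$; this is Lévy's chord argument. Cut out the corresponding loop, translate the following part of the path by $-z$, and repeat.

We obtain $j+1$ loops with the same total frozen action. If $C_3$ is large, one of them has $\mathcal I\le\mathcal I_0+\mu/2$. Up to a translation by a multiple of $z$, each of them contains a point of $x|_{[P,t_*]}$. The claim follows.

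*5) Conclusion.* Starting from $x(0)$, follow $x(t+P)-z$ up to the point $x(t_1)-z$. Then follow the cheap loop, translated by $-z$, to $x(t_1)$. By (4.3), this lowers the frozen action of $x|_{[0,t_1]}$ by at least $\mu/2$. This contradicts $(*)$. ∎

## 5. Proof of the theorems

**Theorem 1.** Let $w(\nu)$ be $L/k$ times the least number of elements of $\mathcal S$ with sum $\nu$. This is a length with constant $N$, and we can take $\delta=\delta_k$ in Proposition 1.

The transformation with $q=-\varepsilon Gf$ and $g=0$ gives the system $(\frac12q\cdot q,\,q,\,I)$. By (1.4), $\|q\|\le\kappa^2\delta$. The modes of $q\cdot q$ are sums of two elements of $\mathcal S$, so $\|Ga\|\le\|q\|^2/\delta\le\kappa^2\delta$. Proposition 1 applies. ∎

**Theorem 2.** We may assume $\xi\le1$. The function
$$w(\nu)=\tfrac\xi4\min\{|m|:\nu(m)=\nu\}$$
is a length with constant $4N/\xi$. Choose an integer $K\le C\log(N/\gamma)$ such that $L=\xi K/4\ge C_1\log(8N/(\xi\gamma))$. Take $\rho,k,\delta$ and $\omega$ as in Lemma 2. It suffices to verify (2.4) for $|\varepsilon|\le c\gamma^2\rho$, with $c$ small.

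We first remove the first order oscillation of the velocity due to the modes with $|m|<k$, none of which is slow. Functions of $\theta\in\mathbb T^M$ are regarded as functions of $\psi$ through $\theta_j=\nu_j\cdot\psi$. Put
$$q=-\varepsilon\sum_{\nu(m)\ne0}F_m\frac{B\nu(m)}{\omega\cdot\nu(m)}e^{im\cdot\theta}=q^<+q^\ge,\qquad g=-D^{-1}q^<,$$
where $q^<$ collects the terms with $|m|<k$. These terms have $|\nu(m)|>\rho\lambda$. By (3.1), for $|\operatorname{Im}\theta_j|\le3\xi/4$,
$$|q|\le\frac{C|\varepsilon|}\gamma,\qquad|q^\ge|\le\frac{C|\varepsilon|}{\gamma k},\qquad|\partial_\psi g|\le\frac{C|\varepsilon|}{\gamma^2},\qquad\lambda|g|\le\frac{C|\varepsilon|}{\gamma^2\rho}\le Cc .$$

The map $\theta'_j=\theta_j+\nu_j\cdot Bg(\theta)$ thus differs from the identity by at most $Cc$. By Cauchy's estimate and contraction, it has a holomorphic inverse $\Theta$ defined for $|\operatorname{Im}\theta'_j|\le\xi/2$, with values in the previous domain. The inverse of $\varphi=\psi+Bg$ is then $\psi=\varphi-Bg(\Theta(\theta'))$, where $\theta_j'=\nu_j\cdot\varphi$.

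By (2.3), the new system is
$$a=\tfrac12q\cdot q,\qquad b=q^\ge+(\nabla g)q,\qquad T=YY^{\mathsf T},$$
with everything composed with $\Theta$.

If $u(\theta')$ is holomorphic and bounded for $|\operatorname{Im}\theta_j'|\le\xi/2$, then $\|u\|\le C\sup|u|$. By (3.1), also $\|Gu\|\le C\gamma^{-1}\sup|u|$. So $a$ and $F\circ\Theta$ have finite norm, and
$$\|Ga\|\le\frac{C\varepsilon^2}{\gamma^3},\qquad\|b\|\le\frac{C|\varepsilon|}{\gamma k}+\frac{C\varepsilon^2}{\gamma^3},\qquad\|T-I\|\le\frac{C|\varepsilon|}{\gamma^2}.$$
Since $\rho K\le1$, we have $\rho^2\le\delta$. The first two quantities are therefore at most $Cc\delta$, and the third is at most $Cc$. This gives (2.4), and (3.2) is the remaining hypothesis of Proposition 1. ∎

**Theorem 3, lower bounds.** Take $\gamma$ to be a small multiple of $\beta$. Theorem 2 gives the lower bound in (1.6). It also gives the one in (1.7), because $\mathcal P(M,N)\subset Me^\xi\mathcal A(M,N)$.

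For (1.8), use Theorem 1 with $k=1+\lceil\sqrt{\log N/\log M}\,\rceil$. At most $(2M+1)^k$ sums enter $\delta_k$. So outside a set of measure $C\gamma$, condition (1.2) holds with $\tau=l$, and $\delta_k\ge\gamma(2M+1)^{-k}$. The sum in (1.4) is at most $M/\delta_k$. For large $N$ we get
$$\varepsilon_0\ge c\,\gamma^2M^{-1}(2M+1)^{-2k}N^{-C/k}\ge e^{-C\sqrt{\log M\log N}}.$$

**Theorem 3, upper bounds.** Let $R\ge1$ be an integer, let $\mathcal D$ be a finite set of nonnegative integers, and put $\mathcal V=\{(R,j):j\in\mathcal D\}$. Then (a) holds.

Suppose that $b$ is a sum of $d$ elements of $\mathcal D$ and $\gcd(b,d)=1$. Then $k=(dR,b)$ satisfies (c). Indeed, a sum of $i$ elements of $\pm\mathcal V$ has the form $(d'R,b')$ with $|d'|\le i$, and $d'=i$ only if all the terms are in $\mathcal V$. Such a sum is parallel to $k$ only if $d$ divides $d'$.

In each of the three cases below $|\mathcal T|\ge c$. Proposition 2 then destroys a fixed proportion of the tori, and we take $\beta$ smaller than this proportion.

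*Proof of (1.7).* Put $r=M-1\ge2$ and let $Q$ be a large integer. Take
$$R=Q^{r-2},\qquad\mathcal D=\{0,1,Q,\dots,Q^{r-2}\},$$
$$\mathcal K=\{(dR,b):\ rQ\le d\le2rQ,\ \ Q^{r-1}/2\le b<Q^{r-1},\ \ \gcd(b,d)=1\}.$$
The expansion of $b$ in base $Q$, padded with zeros, writes $b$ as a sum of $d$ elements of $\mathcal D$. The slopes lie in $[1/(4r),1/r]$, and any two differ by at least $Q^{-r}/(4r^2)$. A positive proportion of the pairs $(d,b)$ are coprime, so there are at least $cQ^r$ slopes.

Choose
$$\varepsilon=Q^{-r},\qquad X=3rQ^{r-1},\qquad d_0=2rQ,\qquad\eta=X^{-30}.$$
Then Proposition 2 applies, with $|\mathcal T|\ge c$. We have $U/\varepsilon\in\mathcal P(M,nX)$ and $\log(nX)\le CQ\log Q$. The choice $Q=\lfloor c\log N/\log\log N\rfloor$ gives $nX\le N$ and the required bound.

*Proof of (1.6).* Keep the same $\mathcal K$, $X$ and $\varepsilon$, but apply Proposition 2 with
$$\mathcal V=\mathcal K,\qquad d_0=1,\qquad\eta=X^{-30}e^{-2rQ\xi}.$$
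Condition (c) holds because the slopes are distinct.

Use the $M$ phases $\alpha_1$ and $n(R\alpha_1+j\alpha_2)$, $j\in\mathcal D$. Each fast mode of $U$ is a combination of these with $|m|\le2rQ$. Hence $U/((e^\xi+1)\varepsilon)\in\mathcal A(M,nX)$. Now $\log(nX)\le CQ$, so we can take $Q=\lfloor c\log N\rfloor$.

*Proof of (1.8).* Put $d=d_0=\lfloor\sqrt{\log N/\log M}\rfloor$ and $Q=\lfloor M^a\rfloor$, with a small constant $a\le1/4$. Take
$$R=\lceil Q^d/d\rceil,\qquad\mathcal D=\{iQ^j:\ 0\le i<Q,\ 0\le j<d\},$$
$$\mathcal K=\{(dR,b):\ Q^d/2\le b<Q^d,\ \ b\equiv1 \bmod d\}.$$
Choose $\varepsilon=1/R$, $X=3Q^d$ and $\eta=X^{-30}$. The slopes lie in $[1/4,1]$ and form a progression of step $\varepsilon$ with at least $c/\varepsilon$ terms. So $|\mathcal T|\ge c$. Also $d_0\varepsilon\le d^2Q^{-d}$ is small for large $N$, and Proposition 2 applies.

The potential $U/\varepsilon$ has at most $dQ+1\le M$ harmonics, since $d\le\sqrt{\log N}\le\sqrt M$. Its degree is at most $nX$, and $\log(nX)\le Cad^2\log M\le\log N$ if $a$ is small. Finally,
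$$\varepsilon\le dQ^{-d}\le e^{-c\sqrt{\log M\log N}}.\qquad∎$$

## Appendix: Twistless Kolmogorov iteration

We prove Lemma 1. Suppose that $|a|\le\gamma^2\vartheta$, $|b|\le\gamma\vartheta$ and $|T-I|\le1/2$ on some strip. In (2.2) choose
$$S=-D^{-1}a,\qquad\bar q=-\langle T\rangle^{-1}\langle b+T\nabla S\rangle,\qquad g=-D^{-1}(b+Tq).$$
Then $\langle b+Tq\rangle=0$, and (2.3) becomes
$$a'=b\cdot q+\tfrac12q\cdot Tq,\qquad b'=(\nabla g)(b+Tq),\qquad T'=YTY^{\mathsf T}.$$

Reduce the width of the strip by $s\le1/8$. By (1.2), $|B|\le1$ and Cauchy's estimates,
$$|q|\le\gamma\vartheta s^{-C},\qquad|g|+|\partial g|\le\vartheta s^{-C},$$
with $C=C(l,\tau)$. If $\vartheta s^{-C}\le s/2$, the map $\psi\mapsto\psi+Bg$ is inverted by contraction after a further reduction by $s$. On the resulting strip the new system satisfies the bounds on $a$ and $b$ with $\vartheta'=\vartheta^2s^{-C'}$. The supremum of $|T-I|$ grows by at most $\vartheta s^{-C'}$. Here $C'\ge C$ depends only on $l,\tau$.

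Iterate with $s_j=2^{-j-3}\sigma$. The numbers $x_j=\vartheta_j(2/s_j)^{C'}$ satisfy $x_{j+1}=x_j^2$. If $C_0$ is large, $\sum x_j/s_j$ is as small as we wish, and the conditions above hold at every step.

The $j$-th transformation is affine in $p$. Its coefficients differ from those of the identity by $O(x_j)$, and their derivatives by $O(x_j/s_j)$. So the compositions converge for $|\operatorname{Im}\varphi|<\sigma/2$ to a canonical map with $|\partial\psi/\partial\varphi-I|\le1/2$.

The limit system has $a=b=0$. Thus $p=0$ is invariant and carries the motion $\varphi\to\varphi+\omega t$. Each step preserves reality and holomorphic dependence on parameters, and so does the uniform limit.

Uniqueness is a special case of [FGS], and the argument is short. As in step 2 of section 4, two tori with rotation vector $\omega$ are graphs of gradients $\partial u$ and $\partial u'$. Let $E,E'$ be their energies. Then
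$$E'-E=J^{-1}\partial u\cdot\partial(u'-u)+\tfrac12|B\,\partial(u'-u)|^2 .$$
Along a motion on the first torus, the first term on the right has time average $\omega\cdot\langle\partial u'-\partial u\rangle$. Exchange the two tori and add the two averaged identities. This shows that $|B\,\partial(u'-u)|^2$ has zero time average, hence $\partial u=\partial u'$ by equidistribution.

Finally, two parametrizations (1.3) of the same torus differ by a shift of $\psi$. The condition $\langle h\rangle=0$ fixes this shift. ∎
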